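\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\sink}{\mathrm{sink}}

\begin{document}
\title{Optimal Multiplication by a Single Constant is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multiplication by a fixed integer can be carried out with shifts, additions and subtractions.
The single constant multiplication problem asks for such a program with the fewest additions and subtractions.
It has long been believed to be NP-hard, but the known reductions use many constants or many outputs.
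We prove that it is NP-hard under randomized reductions, and that it has no polynomial-time approximation scheme unless $\mathrm{NP}=\mathrm{ZPP}$.
The result holds with or without subtractions and with left shifts of any length.
It also holds when right shifts of up to three times the bit length of the constant are allowed.
The reduction is from vertex cover in hypergraphs.
Its analysis rests on a $2$-adic encoding argument that handles arbitrary cancellations.
\end{abstract}

\section{Introduction}
A circuit that multiplies its input by a fixed integer $n$ does not need a general multiplier.
For instance, $119x=16y+y$ with $y=8x-x$.
In hardware a shift is only wiring, so the cost of such a program is its number of additions and subtractions, both of which we call \emph{adders}.
Finding a program with the fewest adders is the \emph{single constant multiplication} (SCM) problem.
It has been studied for four decades in compiler construction and signal processing, and many heuristics and exhaustive algorithms are available~\cite{Bernstein,DM,Lefevre,VP,TN}.

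SCM is conjectured to be NP-hard (see, e.g., \cite{Lefevre,TN}), and the conjecture is sometimes quoted as a theorem (e.g., in~\cite{JZ}).
However, the reductions that we know have many constants or outputs, each of which needs an adder of its own.
A single constant offers no such starting point.
Subtraction is a second obstacle: a program may build long values that bear no resemblance to $n$ and cancel them later.

Two basic questions about SCM have therefore remained open:
\begin{itemize}
  \item Can the minimum number of adders be computed in polynomial time?
  \item If not, can it be approximated arbitrarily well?
\end{itemize}

We answer both in the negative, assuming $\mathrm{NP}\neq\mathrm{ZPP}$.
\begin{enumerate}
  \item SCM is NP-hard under randomized reductions with one-sided error.
  \item For some $\delta>0$, so is approximating it within a factor $1+\delta$.
  \item The same instances work for programs with additions only, for programs with bounded word length and right shifts, and for arithmetic modulo a power of two.
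\end{enumerate}
We do not obtain a deterministic reduction.

Section~\ref{sec:hardness} gives the reduction.
It starts from vertex cover, as does the proof by Bannai et al.~\cite{LZEnd} that optimal LZ-End parsing is NP-hard.
There, one extra phrase at a vertex creates sources from which each incident edge can be copied as one phrase.
Here, two extra adders at a vertex create a multiplier through which each incident edge can be added with one adder.
The converse direction needs new arguments.
In Section~\ref{sec:dictionary}, we show that a short program for a constant made of randomly placed blocks yields two small sets whose products give most of the blocks.
In Section~\ref{sec:cover}, we extract a cover from these sets.
Both steps lose constant factors, so we start from hypergraphs, for which the hardness gap is as large as we wish.

\subsection*{Related work}
Downey, Leong and Sethi~\cite{DLS} proved NP-completeness of finding a shortest addition chain that contains a given set of integers.
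Cappello and Steiglitz~\cite{CS} proved it for minimizing additions in a filter, and Matsuura and Nagoya~\cite{MN} treated sets of integers with additions and shifts.
Boyar, Matthews and Peralta~\cite{BMP} showed that shortest linear programs are hard to find even when cancellation is allowed.
The closest work is by Fiege, Cantaloube, Lange and Solnon~\cite{FCLS}, who give five NP-completeness results for programs with shifts, additions and subtractions.
These include constant matrix multiplication, its pipelined version, and multiple constant multiplication with a fixed topology, all three by reductions from vertex cover.
We know of no earlier hardness proof for SCM itself.

Counting programs to show that most integers are expensive goes back to Erd\H{o}s~\cite{Erdos}.
Combining random instances with an encoding argument inside a reduction is an idea from work on circuit minimization~\cite{ILO,Hirahara}.
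The random blow-up in Lemma~\ref{lem:blowup} follows Guruswami and Lee~\cite{GL}.

\section{Preliminaries}

\subsection{Integers}
Let $[t]=\{1,\ldots,t\}$. Logarithms are to base $2$.
For a rational $x\neq0$, let $\val(x)$ be the exponent of $2$ in $x$, called its \emph{valuation}, and let $\val(0)=\infty$.
We have $\val(x+y)\geq\min\{\val(x),\val(y)\}$, with equality if $\val(x)\neq\val(y)$.
We write $x\equiv y\pmod{2^h}$ if $\val(x-y)\geq h$.
For nonzero $x\in\mathbb{Z}[1/2]$, the odd integer $\odd(x)=x/2^{\val(x)}$ is the \emph{odd part} of $x$.
We use the standard identity
\begin{equation}\label{eq:lte}
  \val\big((1+2^{\alpha})^{c}-1\big)=\alpha+\val(c)\qquad\text{for integers $\alpha\geq2$ and $c\neq0$.}
\end{equation}

\subsection{Shift-and-add programs}
\begin{definition}[Program]
A \emph{program of size $f$} is a sequence $z_0=1,z_1,\ldots,z_f$ in which every $z_i$ with $i\geq1$ is given as $\pm2^{\alpha}z_j\pm2^{\alpha'}z_{j'}$ for some $j,j'<i$ and integers $\alpha,\alpha'$, together with an \emph{output} $\pm2^{\alpha''}z_f$.
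For an odd positive integer $n$, let $\cost(n)$ be the least size of a program with output $n$ in which all exponents are nonnegative.
\end{definition}
For example, $z_1=2^3z_0-z_0$ and $z_2=2^4z_1+z_1$ show that $\cost(119)\leq2$.

Conventions differ between authors, so we also define a stricter and a more generous measure.
Let $\ell$ be the bit length of $n$.
\begin{itemize}
  \item $\cost^+(n)$ is defined like $\cost(n)$, but all signs must be $+$, and all $z_i$ must be odd and at most $n$.
  \item $\cost^-(n)$ allows all exponents that are at least $-3\ell$, and only requires the output to be congruent to $n$ modulo $2^{\ell}$.
\end{itemize}
Then $\cost^-(n)\leq\cost(n)\leq\cost^+(n)$.
The common hardware model, in which each sum is shifted right until it is odd~\cite{VP}, also lies between the two extremes for every word length from $\ell$ to $2\ell$.
So does the model with left shifts and arithmetic modulo $2^W$, for every $W\geq\ell$.

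\subsection{Hypergraphs}
A hypergraph $H=(V,E)$ is \emph{$k$-uniform} if each edge has $k$ vertices. Repeated edges are allowed.
Let $\tau_H$ be the least size of a \emph{vertex cover}, that is, a set of vertices that meets every edge.
A family of edges is \emph{intersecting} if any two of its members share a vertex.
Let $\theta_H$ be the least number of intersecting families that partition $E$.
We use the following theorem of Dinur, Guruswami, Khot and Regev, in the bounded-degree form used in~\cite{GL}.

\begin{theorem}[\cite{DGKR}]\label{thm:dgkr}
For every $k\geq5$ there is a constant $d$ such that, for $k$-uniform hypergraphs $H_0$ with $p$ vertices and maximum degree at most $d$, it is NP-hard to distinguish $\tau_{H_0}\leq2p/(k-1)$ from $\tau_{H_0}>p/2$.
\end{theorem}

We may assume that $H_0$ has an edge and, by taking disjoint copies, that $p$ exceeds any given constant.
Asymptotic notation refers to $p\to\infty$ with $k$ and $d$ fixed.
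We need a lower bound on $\theta$ in the second case.

\begin{lemma}\label{lem:blowup}
Let $\Delta=d(k+1)2^k$.
From $H_0$ one can construct, in randomized polynomial time, a $k$-uniform hypergraph $H=(V,E)$ with $|V|=p^2$ and $p\leq|E|\leq\Delta|V|$ such that:
\begin{enumerate}
  \item if $\tau_{H_0}\leq2p/(k-1)$, then always $\tau_H\leq2|V|/(k-1)$;
  \item if $\tau_{H_0}>p/2$, then $\theta_H\geq|V|/8$ with probability $1-o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replace each vertex by a \emph{cloud} of $p$ vertices.
Replace each edge by $(k+1)2^kp$ independent random edges, each of which takes one uniform vertex from each of the $k$ corresponding clouds.
The clouds of a cover of $H_0$ cover $H$, which proves the first assertion.

Fix an edge of $H_0$ and a subset of size at least $p/2$ in each of its clouds.
The probability that no random edge lies within these subsets is at most $\exp(-(k+1)p)$.
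There are at most $dp\,2^{kp}$ such choices, so with probability $1-o(1)$ each of them contains an edge.
In that case, for any cover $U$ of $H$, the clouds that have more than half of their vertices in $U$ form a cover of $H_0$.
Hence $\tau_{H_0}>p/2$ implies $\tau_H>|V|/4$.

Call a pair of edges \emph{bad} if it has two common vertices.
Call a triple of edges \emph{bad} if its three pairs meet in three distinct vertices; these vertices lie in distinct clouds.
Since degrees in $H_0$ are bounded, there are $O(p^3)$ pairs that can be bad, each with probability $O(p^{-2})$, and $O(p^4)$ such triples, each with probability $O(p^{-3})$.
By Markov's inequality, with probability $1-o(1)$ at most $|V|/8$ edges belong to a bad pair or triple.
After their removal, every nonempty intersecting family has a common vertex.
Indeed, two of its edges meet in exactly one vertex, and a third edge avoiding that vertex would form a bad triple with them.
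Thus $\tau_H\leq\theta_H+|V|/8$.
\end{proof}

\section{NP-hardness of computing an optimal program}\label{sec:hardness}

\begin{problem}[Decision version of single constant multiplication ($\mathsf{OptSCM}$)]
Given an odd positive integer $n$ in binary and an integer $F$, decide whether $\cost(n)\leq F$.
\end{problem}

\begin{theorem}\label{thm:main}
There are a constant $\delta>0$ and a randomized polynomial-time algorithm that maps a Boolean formula to a pair $(n,F)$ with the following properties.
\begin{enumerate}
  \item If the formula is satisfiable, then always $\cost^+(n)\leq F$.
  \item Otherwise, $\cost^-(n)>(1+\delta)F$ with probability at least $2/3$.
\end{enumerate}
In particular, $\mathsf{OptSCM}$ is NP-hard under randomized reductions.
Unless $\mathrm{NP}=\mathrm{ZPP}$, no measure between $\cost^-$ and $\cost^+$ can be approximated within a factor $1+\delta$ in polynomial time.
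\end{theorem}

We first define the constant $n$.
Let $H=(V,E)$ be given by Lemma~\ref{lem:blowup}, and put
\[
  m=|E|,\qquad q=m^3,\qquad K=q^{2k},\qquad M=Km,\qquad N=M^C,
\]
where the positive integer $C$ is a constant chosen later.
We use $K$ \emph{copies} of $H$.
A \emph{block} is a pair $(i,e)\in[K]\times E$, and the blocks are numbered $j=1,\ldots,M$.
All random choices below are uniform and independent.
\begin{itemize}
  \item \emph{Factors.} Let $s=\lceil\log(kM)\rceil+1$.
  The \emph{factors} are the first $K+q^{k+1}+q\leq3K$ of the numbers $1+2^{s},1+2^{2s},1+2^{3s},\ldots$.
  We name them $P_i$ for $i\in[K]$, $Q_\beta$ for $\beta\in[q^{k+1}]$, and $R_\gamma$ for $\gamma\in[q]$.
  \item \emph{Labels.} For each copy $i$, choose an \emph{edge label} $\beta(i,e)\in[q^{k+1}]$ for every $e\in E$ and a \emph{vertex label} $\gamma(i,v)\in[q]$ for every $v\in V$.
  \item \emph{Patterns.} For the block $j=(i,e)$, let $X_j=P_i\cdot Q_{\beta(i,e)}\cdot\prod_{v\in e}R_{\gamma(i,v)}$.
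  \item \emph{Positions.} Choose an \emph{offset} $y_j\in\{0,\ldots,N-1\}$, and let $h_j=2jN+y_j$.
  \item \emph{The constant.} With $b=2(M+1)N$, let $n=2^b+1+\sum_{j=1}^{M}2^{h_j}X_j$.
\end{itemize}
Since $s=O(\log m)$, for large $m$ we have $(k+2)(3K+1)s\leq M$, and so $X_j<2^M$.
Also $h_{j+1}\geq h_j+M$ and $h_M+M\leq b$.
Hence $n$ is odd and has bit length $\ell=b+1$, which is polynomial in $m$.

\begin{lemma}\label{lem:upper}
For every outcome of the random choices, $\cost^+(n)\leq M+K(2\tau_H+3)$.
\end{lemma}
\begin{proof}
Multiplying a computed value by a factor takes one adder.
First compute all products $Q_\beta R_{\gamma_1}\cdots R_{\gamma_t}$ with $0\leq t\leq k-1$.
This takes at most $q^{k+1}(1+q+\cdots+q^{k-1})\leq2K$ adders.
Start a running sum at $2^b+1$ with one more adder.

Fix a minimum vertex cover and assign each edge to one of its vertices in the cover.
Consider a copy $i$ and a vertex $v$ to which $t\geq1$ edges are assigned, and let $j_1<\cdots<j_t$ be their blocks in copy $i$.
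Each quotient $X_{j_g}/(P_iR_{\gamma(i,v)})$ has already been computed.
So $t-1$ adders give
\[
  \sum_{g=1}^{t}2^{h_{j_g}-h_{j_1}}\,\frac{X_{j_g}}{P_iR_{\gamma(i,v)}} .
\]
Two adders multiply this sum by $P_iR_{\gamma(i,v)}$, and one adds the result, shifted by $h_{j_1}$, to the running sum.
These are $t+2$ adders, and summing over all $i$ and $v$ gives at most $M+2K\tau_H$.
All values computed are odd and at most $n$.
\end{proof}

In this program each pattern arises as a product of two shared values.
The next two propositions show that every short program must behave in this way, and that doing so requires a small cover.

\begin{definition}[Dictionary]
A \emph{dictionary of size $D$} is a pair of sets $\mathcal{F},\mathcal{B}$ of odd residues modulo $2^M$, each with at most $D$ elements, such that all but at most $D$ blocks $j$ satisfy $X_j\equiv\pm xc\pmod{2^M}$ for some $x\in\mathcal{F}$ and $c\in\mathcal{B}$.
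\end{definition}

\begin{proposition}\label{prop:dictionary}
For every $\varepsilon>0$ there is $C$ such that, for any fixed labels, the following holds with probability $1-o(1)$ over the offsets.
If $\cost^-(n)=f\leq2M$, then there is a dictionary of size $f-M+2\varepsilon M+2$.
\end{proposition}

\begin{proposition}\label{prop:cover}
With probability $1-o(1)$ over the labels, every dictionary has size at least $K\theta_H/21$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:dgkr} and Lemma~\ref{lem:blowup} with $k=2001$.
Take $C$ from Proposition~\ref{prop:dictionary} for $\varepsilon=1/(1000\Delta)$, and let $F=M+\lfloor K|V|/400\rfloor$.

If the formula is satisfiable, then $\tau_H\leq|V|/1000$.
Lemma~\ref{lem:upper} gives $\cost^+(n)\leq M+K(|V|/500+3)$, which is at most $F$ for large $|V|$.

Otherwise, with probability $1-o(1)$, we have $\theta_H\geq|V|/8$ and the conclusions of both propositions hold.
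Let $f=\cost^-(n)$.
If $f>2M$, then $f-M>Km\geq K\theta_H\geq K|V|/8$.
If $f\leq2M$, then, using $M\leq\Delta K|V|$,
\[
  f-M\;\geq\;\frac{K\theta_H}{21}-2\varepsilon M-2\;\geq\;\frac{K|V|}{168}-\frac{K|V|}{500}-2\;\geq\;\frac{K|V|}{300}.
\]
In both cases $f-F\geq K|V|/1200$.
Since $F\leq(\Delta+1)K|V|$, we can take $\delta=1/(2000(\Delta+1))$.

A polynomial-time $(1+\delta)$-approximation would now give $\mathrm{NP}\subseteq\mathrm{coRP}$, and hence $\mathrm{NP}=\mathrm{ZPP}$.
\end{proof}

\section{From programs to dictionaries}\label{sec:dictionary}
This section proves Proposition~\ref{prop:dictionary}.
The idea is to describe the random offsets by revealing the shifts of a program.
Each adder can contribute at most about $\log N$ bits to the description.
An adder whose summand has nearly the same valuation as a known quantity contributes almost nothing, so there can be few such adders.

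\subsection{Networks}
A \emph{network} is a directed acyclic graph, possibly with parallel arcs, with a source and a sink such that every node lies on a source--sink path.
The other nodes are \emph{inner} nodes.
Each arc $a$ has a weight $\omega_a=\pm2^{\sigma_a}$ with $\sigma_a\in\mathbb{Z}$, and the weight of a path is the product of the weights of its arcs.
Let $x_v$ be the total weight of the paths from the source to $v$, and let $c_v$ be that of the paths from $v$ to the sink.
The \emph{value} of the network is $x_{\sink}$.
The \emph{flow} of an arc $a=(u,v)$ is $\varphi_a=x_u\omega_ac_v$, the total weight of the source--sink paths through $a$.

The \emph{rank} of a network is its number of arcs minus its number of inner nodes.
This is one more than the cycle rank of the underlying undirected graph, so it does not increase when we pass to a subnetwork.

A network is \emph{admissible} if its value is congruent to $n$ modulo $2^b$, it has at most $4M+1$ arcs, all $|\sigma_a|$ are at most $(6M+1)\ell$, and all flows are nonzero.
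The last condition implies that all $x_v$ and $c_v$ are nonzero.
Reversing all arcs preserves admissibility and rank, and exchanges $x_v$ with $c_v$.

\begin{lemma}\label{lem:network}
If $\cost^-(n)=f\leq2M$, then there is an admissible network of rank at most $f+1$.
\end{lemma}
\begin{proof}
Take a node for each $z_i$, with $z_0$ as the source and with two arcs entering each other $z_i$.
Join $z_f$ to a new sink by an arc for the output, and discard the nodes that cannot reach the sink.
The rank is at most $f+1$, and there are at most $4M+1$ arcs.

Lower every exponent that exceeds $(6M+1)\ell$ to this value.
A path through a changed arc has at most $2M$ other arcs, each with exponent at least $-3\ell$.
Its weight thus has valuation at least $\ell$ both before and after the change, and the value is unchanged modulo $2^\ell$.

Finally, while some arc has flow zero, delete it and discard what no longer lies on a source--sink path.
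This does not change the value.
\end{proof}

\subsection{Encoding the offsets}
\begin{lemma}\label{lem:encoding}
For every $\varepsilon>0$ there is $C$ such that, for any fixed labels and with probability $1-o(1)$ over the offsets, every admissible network has the following properties, where $r$ is its rank.
\begin{enumerate}
  \item Up to sign, the numbers $\odd(x_v)$ with $v\neq\sink$ take at most $r-M+\varepsilon M+1$ values modulo $2^M$.
  \item For all but at most $r-M+2\varepsilon M$ blocks $j$, some arc $a$ satisfies $\odd(\varphi_a)\equiv X_j\pmod{2^M}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix offsets and an admissible network for them, together with a topological order of its nodes.

\medskip\noindent\emph{Normal form.}
For each inner node $v$, choose an entering arc $a=(u,v)$ that minimizes $\val(x_u\omega_a)$, and call it the \emph{main arc} of $v$.
The other $r$ arcs, including all arcs into the sink, are \emph{chords}.
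Let $\pi_v$ be the weight of the path of main arcs from the source to $v$, and let $\pi_v=1$ for the source and the sink.
Replace the weight of every arc $a=(u,v)$ by $\pi_u\omega_a/\pi_v$.
This divides $x_v$ by $\pi_v$.
It preserves the value, the flows, the minimality of the main arcs, and the odd parts up to sign.
Now all main arcs have weight $1$, and all exponents are $O(M^3N)$ in absolute value.

\medskip\noindent\emph{Settled nodes.}
Let $A$ be a set of chords, called \emph{active}.
Let $T^A(w,v)$ be the total weight of the paths from $w$ to $v$ that use only main arcs and active chords, and let $x^A_v=T^A(\mathrm{source},v)$.
For a chord $a=(u,w)$, define its \emph{term at $v$} by
\[
  t^A_a(v)=x_u\,\omega_a\,T^A(w,v).
\]
Here $x_u$ is the value in the whole network.
Splitting each path at its last inactive chord gives
\begin{equation}\label{eq:split}
  x_v=x^A_v+\sum_{a\notin A}t^A_a(v).
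\end{equation}
We call $v$ \emph{settled} if $\val(t^A_a(v))\geq\val(x_v)+M$ for every chord $a\notin A$.
In that case $x^A_v$ and $x_v$ have the same valuation, and their odd parts agree modulo $2^M$.
The source is always settled.

Suppose that all nodes before $v$ are settled for $A$, and let $\mu=\min_{a\notin A}\val(t^A_a(v))$.
We claim that
\begin{equation}\label{eq:stable}
  t^{A'}_a(v)\equiv t^A_a(v)\pmod{2^{\mu+M}}\qquad\text{for all $A'\supseteq A$ and all chords $a\notin A$.}
\end{equation}
We use induction along the topological order.
Splitting paths at their last chord in $A'\setminus A$ gives
\[
  t^{A'}_a(v)=t^A_a(v)+\sum_{g=(u,w)\in A'\setminus A}\frac{t^{A'}_a(u)}{x_u}\;t^A_g(v).
\]
Only chords $g$ whose tail $u$ precedes $v$ contribute.
Such a node $u$ is settled for $A$, so the induction hypothesis gives $\val(t^{A'}_a(u))\geq\val(x_u)+M$.
Each summand therefore has valuation at least $M+\mu$, which proves~\eqref{eq:stable}.
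In particular, if all nodes up to $v$ are settled, they stay settled when $A$ grows.

\medskip\noindent\emph{The description.}
We describe the offsets to a receiver who knows all the $X_j$.
First we send the graph, its order, its main arcs and the signs of the weights, using $O(M\log M)$ bits.
Then we start from $A=\emptyset$ and activate chords through a sequence of messages.
The receiver will always know the weights of the active chords, and hence all $T^A(w,v)$ and $x^A_v$.

Suppose that all nodes before $v$ are settled, and let $a=(u,w)$ be an inactive chord with $t^A_a(v)\neq0$.
Then
\[
  \val(t^A_a(v))=\sigma_a+\val(x^A_u)+\val(T^A(w,v)).
\]
So the receiver knows $\sigma_a$ if and only if it knows $\val(t^A_a(v))$.

Each message names its type and the node and chords concerned, and may contain one integer of absolute value less than $M$.
A \emph{short} message contains nothing else and has $O(\log M)$ bits.
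A \emph{long} message also contains one exponent or one offset, and has $\log N+O(\log M)$ bits.

\medskip\noindent\emph{First phase.}
We process the inner nodes $v$ in order.
While $v$ is not settled, let $a$ be an inactive chord whose term at $v$ has the least valuation $\mu$, and let $\lambda=\val(x^A_v)$.
We have $\lambda>\mu-M$, since otherwise $v$ would be settled by~\eqref{eq:split}.
We perform the first applicable step below.
\begin{itemize}
  \item[(1a)] If $\lambda<\mu+M$, activate $a$ by a short message containing $\mu-\lambda$.
  \item[(1b)] If the term of another inactive chord has valuation less than $\mu+M$, activate both chords by a long message. It contains $\sigma_a$ and the difference of the two valuations.
  \item[(1c)] Otherwise, activate $a$ by a long message containing $\sigma_a$.
\end{itemize}
In case (1c), equation~\eqref{eq:split} gives $\val(x_v)=\mu$.
By~\eqref{eq:stable}, the other terms still have valuation at least $\mu+M$ after the step.
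So $v$ is then settled.

Consider the moment when we reach $v$, and let $(u,v)$ be its main arc.
No chord into $v$ is active yet, so $x^A_v=x^A_u$ and $\lambda=\val(x_u)$.
The terms of the chords into $v$ have valuation at least $\lambda$, by the choice of the main arc.
Every other inactive chord has the same term at $v$ as at the settled node $u$, so its valuation is at least $\lambda+M$.
Hence the first step at $v$, if there is one, is of type (1a).
If there is no step at $v$, then $\odd(x_v)\equiv\odd(x_u)\pmod{2^M}$.

Let $S$ be the number of steps of type (1a). We obtain two facts.
First, the numbers $\odd(x_v)$ with $v\neq\sink$ take at most $S+1$ values modulo $2^M$.
Second, each step (1c) can be paired with a step (1a) at the same node, so this phase activates at least twice as many chords as it sends long messages.

\medskip\noindent\emph{Second phase.}
All nodes except the sink are now settled.
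Let $j$ be the first block whose offset the receiver does not know; initially $j=1$.
The receiver knows
\[
  \rho=x^A_{\sink}-1-\sum_{g<j}2^{h_g}X_g .
\]
The \emph{open terms} are the chord terms $t^A_a(\sink)$ for $a\notin A$ and the block terms $-2^{h_g}X_g$ for $g\geq j$.
By~\eqref{eq:split} and admissibility, $\rho$ and the open terms sum to $0$ modulo $2^b$.
Let $\mu$ be the least valuation of an open term, and let $\lambda=\val(\rho)$.
Then $\mu\leq h_j\leq b-M$, and so $\lambda\geq\mu$.
Among the block terms, only that of $j$ can have valuation less than $\mu+M$.
While $j\leq M$, we perform the first applicable step below.
\begin{itemize}
  \item[(2a)] If $\lambda<\mu+M$, send a short message naming an open term of valuation $\mu$ and containing $\lambda-\mu$. This activates a chord or reveals $y_j$.
  \item[(2b)] If two chord terms have valuation less than $\mu+M$, activate both chords by a long message, as in (1b).
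  \item[(2c)] Otherwise, the open terms sum to $0$ modulo $2^{\mu+M}$, so at least two of them have valuation $\mu$.
  These must be one chord term $t^A_a(\sink)$ and the block term of $j$, and all others vanish modulo $2^{\mu+M}$.
  Send $y_j$ in a long message. This reveals $\mu=h_j$ and so also activates $a$.
\end{itemize}
In case (2c) we have $t^A_a(\sink)\equiv2^{h_j}X_j\pmod{2^{h_j+M}}$.
Apply~\eqref{eq:stable} with $A'$ the set of all chords, for which $t^{A'}_a(\sink)=\varphi_a$.
It gives $\odd(\varphi_a)\equiv X_j\pmod{2^M}$.
Let $G$ be the number of steps of type (2c). They concern $G$ different blocks.

\medskip\noindent\emph{Counting.}
At the end the receiver knows all offsets.
Let $L$ be the number of long messages.
Every long message activates a chord, and those not of type (2c) can be charged two chords each.
Therefore
\begin{equation}\label{eq:count}
  L\leq r-S\qquad\text{and}\qquad L\leq G+\frac{r-G}{2}.
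\end{equation}
There are at most $r+M\leq5M+1$ messages.
So the description has at most $L\log N+c_0M\log M$ bits, where $c_0$ is an absolute constant that does not depend on $C$.

It follows that at most $2N^{(1-\varepsilon)M}M^{c_0M}$ of the $N^M$ offset vectors have an admissible network with $L\leq(1-\varepsilon)M$.
For $C\geq(c_0+1)/\varepsilon$, this is a fraction of at most $2M^{-M}$.
For all other offset vectors, every admissible network has $L>(1-\varepsilon)M$.
Then~\eqref{eq:count} gives $S<r-M+\varepsilon M$ and $M-G<r-M+2\varepsilon M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dictionary}]
Take the network of Lemma~\ref{lem:network}, which has rank $r\leq f+1$.
Let $\mathcal{F}$ represent, up to sign, the residues of $\odd(x_v)$ for $v\neq\sink$.
Let $\mathcal{B}$ do the same for $\odd(c_v)$ with $v\neq\mathrm{source}$.
The first part of Lemma~\ref{lem:encoding}, applied to the network and to its reversal, bounds the sizes of both sets.
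Every arc $a=(u,v)$ satisfies $\odd(\varphi_a)=\pm\odd(x_u)\odd(c_v)$, so the second part bounds the number of exceptional blocks.
\end{proof}

\section{From dictionaries to covers}\label{sec:cover}
This section proves Proposition~\ref{prop:cover}.
We view a dictionary as a graph whose cycles give multiplicative relations among the patterns, and we show that random labels exclude certain short relations.

\subsection{Relations among the patterns}
Let $\chi_j$ be the vector, indexed by the factors, that records how often each factor appears in the definition of $X_j$.

\begin{lemma}\label{lem:independent}
If $j_1,j'_1,\ldots,j_L,j'_L$ are distinct blocks and $\prod_{g}X_{j_g}/X_{j'_g}\equiv\pm1\pmod{2^M}$, then $\sum_g(\chi_{j_g}-\chi_{j'_g})=0$.
\end{lemma}
\begin{proof}
Suppose that the sum is nonzero.
Let $1+2^{ts}$ be the smallest factor at which it has an entry $c\neq0$.
Since $|c|\leq kM<2^s$, identity~\eqref{eq:lte} shows that $(1+2^{ts})^c\not\equiv1\pmod{2^{(t+1)s}}$.
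All larger factors are congruent to $1$ modulo $2^{(t+1)s}$, and $(t+1)s\leq M$.
So the product is not congruent to $1$ modulo $2^M$.
It is not congruent to $-1$ either, because it is congruent to $1$ modulo $4$.
\end{proof}

A \emph{free pair} is a pair of blocks $(i,e),(i,e')$ in the same copy with $e\cap e'=\emptyset$.

\begin{lemma}\label{lem:random}
With probability $1-o(1)$ over the labels, both of the following hold.
\begin{enumerate}
  \item For $1\leq t\leq4m$, any $t$ distinct blocks involve more than $t/4$ copies or more than $t/4$ different edge labels.
  \item For $1\leq L\leq2\log(2M)+2$, there are no free pairs $(j_1,j'_1),\ldots,(j_L,j'_L)$ made of $2L$ distinct blocks with $\sum_g(\chi_{j_g}-\chi_{j'_g})=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion is trivial for $t<4$.
For $t\geq4$, there are at most $(Kq^{k+1})^{t/4}$ ways to choose $\lfloor t/4\rfloor$ copies and $\lfloor t/4\rfloor$ edge labels.
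There are at most $m^{2t}$ ways to choose $t$ blocks in these copies.
All of them receive chosen labels with probability at most $(m/q^{k+1})^t$.
The product of these bounds is $(m^3q^{-(k+3)/4})^t\leq m^{-t}$, and the sum over $t$ is $o(1)$.

For the second assertion, fix $L$ and the number $a$ of copies that contain exactly one of the pairs.
At most $(L+a)/2$ copies are involved.
So there are at most $K^{(L+a)/2}L^Lm^{2L}$ choices of the pairs.
Fix one, and suppose that the sum vanishes.

The edge labels of $j_1,\ldots,j_L$ must then be a permutation of those of $j'_1,\ldots,j'_L$.
This has probability at most $L^Lq^{-(k+1)L}$.

At most $2kL$ of the random variables $\gamma(i,v)$ occur in the sum.
Since the pairs are free, the $2ka$ variables that come from the $a$ copies with a single pair occur exactly once.
Each of them must therefore have the same value as another variable in the sum.
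If we expose these $2ka$ variables last, at least $ka$ of them repeat an earlier value.
This has probability at most $2^{2ka}(2kL/q)^{ka}\leq(8kL)^{kL}q^{-ka}$, independently of the edge labels.

Since $K=q^{2k}$, the powers of $q$ in the three bounds multiply to $q^{k(L+a)-(k+1)L-ka}=q^{-L}$.
The failure probability for given $L$ and $a$ is thus at most
\[
  \left(\frac{L^2m^2(8kL)^k}{q}\right)^{L}\leq m^{-L/2}
\]
for large $m$, because $L=O(\log m)$ and $q=m^3$.
The sum over $L$ and $0\leq a\leq L$ is $o(1)$.
\end{proof}

\subsection{Extracting intersecting families}
\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Assume the conclusions of Lemma~\ref{lem:random}, and take a dictionary $\mathcal{F},\mathcal{B}$ of size $D$.
We may assume $D\leq M$, since $K\theta_H\leq M$.

Form a bipartite multigraph $\Gamma$ on the disjoint union of $\mathcal{F}$ and $\mathcal{B}$. It has $z\leq2D$ nodes.
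For each block $j$ that has a representation $X_j\equiv\pm xc\pmod{2^M}$, choose one, and let $j$ be an edge of $\Gamma$ between $x$ and $c$.
Along a closed walk, the alternating product of the patterns is congruent to $\pm1$.
So Lemma~\ref{lem:independent} gives:
\begin{itemize}
  \item[($*$)] along every closed walk in $\Gamma$ with distinct edges, the alternating sum of the $\chi_j$ is zero.
\end{itemize}
Let $\Gamma_i$ have all $z$ nodes and the blocks of $\Gamma$ from copies $1,\ldots,i$.
Call a component \emph{large} if it has more than $m$ nodes, and \emph{small} otherwise.
Each block of $\Gamma$ from copy $i$ has one of three types.

\medskip\noindent\emph{Type 1: both ends lie in large components of $\Gamma_{i-1}$.}
These components are different.
Otherwise some cycle would contain exactly one block of copy $i$, contradicting~($*$) at the factor $P_i$.
So copy $i$ merges two large components.

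Call a large component of $\Gamma_i$ \emph{new} if it contains no large component of $\Gamma_{i-1}$.
The new components, over all $i$, are pairwise disjoint, so there are at most $z/m$ of them.
Hence at most $z/m$ copies merge large components.
Each copy has $m$ blocks, so there are at most $z$ blocks of type~1.

\medskip\noindent\emph{Type 2: the block lies in a small component of $\Gamma_i$.}
Consider a component of the graph formed by all blocks of type~2, and let it have $z'$ nodes.
If $i'$ is the last copy that occurs in it, then it lies within a small component of $\Gamma_{i'}$. Thus $z'\leq m$.

By~($*$), the vectors $\chi_j$ of its blocks are spanned by the $z'-1$ vectors of a spanning tree.
Restricted to the factors $P_1,\ldots,P_K$, these vectors are unit vectors, so the blocks involve fewer than $z'$ copies.
Likewise, they involve fewer than $z'$ edge labels.
By the first part of Lemma~\ref{lem:random} with $t=4z'$, the component has fewer than $4z'$ blocks.
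In total there are at most $4z$ blocks of type~2.

\medskip\noindent\emph{Type 3: some end lies in a small component of $\Gamma_{i-1}$ and in a large component of $\Gamma_i$.}
Assign the block to such an end.
A node passes from a small to a large component at most once, so all blocks assigned to a node belong to one copy.
At each node, remove free pairs of assigned blocks for as long as possible.
The blocks left at the node form an intersecting family of edges in one copy of $H$.

We claim that fewer than $2z$ pairs are removed.
For each pair, join the other ends of its two blocks by an auxiliary edge, which may be a loop.
Suppose that there are at least $2z$ auxiliary edges.
Repeatedly deleting nodes of degree at most $2$ leaves a nonempty multigraph of minimum degree at least $3$.
Breadth-first search in it finds a cycle of length $L\leq2\log z+2$, where loops and parallel edges count as cycles.
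This cycle gives a closed walk in $\Gamma$ made of $L$ free pairs with $2L$ distinct blocks.
By~($*$), this contradicts the second part of Lemma~\ref{lem:random}.

\medskip
Now make a one-element family of every block that is missing from $\Gamma$, has type~1 or~2, or belongs to a removed pair.
Together with the at most $z$ families left at the nodes, these partition the edges of every copy of $H$ into intersecting families.
Therefore
\[
  K\theta_H\leq D+z+4z+4z+z\leq21D. \qedhere
\]
\end{proof}

\section{Conclusions}
We proved that minimizing the number of adders in a multiplication by one constant is NP-hard under randomized reductions, even up to a factor $1+\delta$.
The proof places no restriction on the shape of the program or on the cancellations that occur in it.
The constant $\delta$ is very small and the degree of the polynomial is very large; we have not tried to optimize either.
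Several questions remain.
\begin{itemize}
  \item Is there a deterministic reduction? The lower bound in Lemma~\ref{lem:encoding} comes from counting, and we know no explicit offsets for which it holds.
  \item Does the theorem extend to right shifts of unbounded length? Our encoding needs each exponent to fit in $\log N+O(\log M)$ bits.
  \item Can $\cost(n)$ be approximated within some constant factor in polynomial time?
  \item Does the method extend to addition--subtraction chains, in which doublings are also counted?
\end{itemize}

\end{document}
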